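\documentclass[11pt]{article}
\usepackage{palatino}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bV}{{\bf V}}

\title{The Capacity of $3$ User Linear Computation Broadcast:\\ A Short Proof by Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In linear computation broadcast (LCBC), a server holds $d$ dimensional data over $\F_q$, and each user must compute a linear function of the data from a common broadcast and its own linear side-information. Yao and Jafar found the capacity for $3$ users by means of a decomposition of three subspaces into ten parts, a random coding argument, and a waterfilling solution of a linear program. This paper proves their theorem, for all fields, dimensions, demands and side-informations, with one induction in place of these three steps. The server sends one or two symbols at a time, and the users add what they learn to their side-information. The capacity formula itself tells the server which users to serve next. Beyond the dimension formula, the only algebraic fact needed is that three proper subspaces cannot cover a vector space when $q\geq 3$. The proof also gives the exact cost at every finite batch size for $q\geq3$: if $\Delta^*$ is the reciprocal of the capacity, then $L$ computations require exactly $\lceil L\Delta^*\rceil$ symbols. Capacity is attained with $L=2$ for $q\geq3$, and with $L=4$ for $q=2$.
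\end{abstract}

\section{Introduction}
When several devices need different functions of the same data, and each already knows something about that data, one transmission can serve several of them. Linear computation broadcast (LCBC), introduced by Sun and Jafar \cite{SunJafar}, asks how much can be saved in this way when all the functions are linear. The quantity of interest is $\Delta^*$, the least number of broadcast symbols per computation. Its reciprocal is the capacity. For an arbitrary number of users the problem contains index coding \cite{BarYossef} and index coding with coded side-information \cite{Lee}, and it is open.

The capacity for $2$ users was found in \cite{SunJafar}, and the capacity for $3$ users was found by Yao and Jafar in \cite{YaoJafar}. Later work treats generic symmetric instances \cite{Generic} and wireless channels \cite{TanJafar}. The closest later work to ours is that of Ma and Tuninetti \cite{MaTuninetti}, who extend the subspace decomposition and the linear program of \cite{YaoJafar} to a scheme for $K$ users. For $K=3$ their result reduces to that of \cite{YaoJafar}. We know of no earlier proof of the $3$ user theorem that avoids the decomposition.

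The achievability proof in \cite{YaoJafar} has three stages. First, the users' signal spaces are decomposed into ten parts whose bases satisfy twenty properties. Second, each feasible point of a linear program is turned into a code, by selecting columns for each user separately and reconciling the selections through the Schwartz--Zippel lemma. Third, the linear program is solved by constrained waterfilling and matched to the converse.

The main contribution of this work is Lemma \ref{lem:main}, a one-page induction that replaces all three stages. We keep the signal spaces fixed and let the side-information grow. The converse bounds, read as upper bounds on the number of symbols that can still be saved, serve as the induction hypothesis. Two observations make this work. The first is that the triples of vectors, one from each signal space, that sum to zero form a vector space. Choosing a triple directly from this space makes the decomposition unnecessary. The second is that if some user is too short of such triples for the target saving, then a symbol can safely be sent to the other two users. This rule makes the optimization unnecessary. Since vectors are chosen one step at a time, there are no separate selections to reconcile.

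Several ingredients are not new. The capacity formula, the three kinds of transmissions, and the use of an extension field come from \cite{YaoJafar}. Multicast messages that sum to zero appear in \cite{YaoJafar,MaTuninetti}, where they are built from the decomposition. Choosing each coding vector outside a few subspaces is standard in network coding \cite{Jaggi}; see \cite{Sundararajan} for three receivers over $\F_3$. Our converse is a shorter arrangement of the argument in \cite{YaoJafar}, and rests on the same functional submodularity inequality \cite{Tao}. No result of these papers is assumed in the proofs.

\section{Notation}
The column span of a matrix $\bV$ is $\langle \bV\rangle$, and $M+M'$ is the sum of the subspaces $M$ and $M'$. The triple $(i,j,k)$ always denotes a permutation of $(1,2,3)$. Entropies are in $q$-ary units. For $\bX\in\F_q^{d\times L}$ and a subspace $M\subseteq\F_q^d$, let $\bX_M\triangleq(\bX^Tv)_{v\in M}$. Knowing both $\bX_M$ and $\bX_{M'}$ is equivalent to knowing $\bX_{M+M'}$. If $\bX$ is uniform, then $H(\bX_M)=L\dim M$.

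\section{Problem Statement}
\subsection{The $3$ User LCBC}
An LCBC problem is given by matrices $\bV_k',\bV_k$, $k\in\{1,2,3\}$, over $\F_q$, each with $d$ rows. The server holds a batch of $L$ data vectors, $\bX=(\bx(1),\dots,\bx(L))\in\F_q^{d\times L}$. User $k$ has $\bX^T\bV_k'$ and wants $\bX^T\bV_k$. A coding scheme with batch size $L$ and length $N$ is a map $\bX\mapsto\bS\in\F_q^N$, not necessarily linear, such that for every $\bX$ each user can recover its demand from $\bS$ and its side-information. The scheme is \emph{scalar} if $L=1$. The optimal broadcast cost $\Delta^*$ is the infimum of $N/L$ over all schemes, and the capacity is $C=1/\Delta^*$.

\subsection{Signal Spaces and Conditional Ranks}
Let $A_k\triangleq\langle\bV_k'\rangle$ and $U_k\triangleq\langle[\bV_k',\bV_k]\rangle$. Then $A_k\subseteq U_k$, and the task of User $k$ is to learn $\bX_{U_k}$, given $\bX_{A_k}$. As in \cite{YaoJafar}, put
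\begin{align}
U_{123}\triangleq U_1\cap U_2\cap U_3,\qquad U_{ij}\triangleq U_i\cap U_j,\qquad U_{i(j,k)}\triangleq U_i\cap(U_j+U_k).
\end{align}
The conditional rank of a subspace $M$ for User $k$, written $\mathrm{rk}(M\mid\bV_k')$ in \cite{YaoJafar}, is
\begin{align}
r_k(M)\triangleq\dim(M+A_k)-\dim A_k.
\end{align}
We use the abbreviations
\begin{align}
m&\triangleq r_1(U_1)+r_2(U_2)+r_3(U_3), & t&\triangleq\min_{\ell\in\{1,2,3\}}r_\ell(U_{123}),\\
b_i&\triangleq r_i(U_{i(j,k)}), & c_i&\triangleq r_i(U_{ij}+U_{ik}).
\end{align}
Serving the users separately, by sending a basis of $U_k$ modulo $A_k$ for each $k$, is a scalar linear scheme of length $m$.

\section{Preliminary Step: Delivering One Vector}
Let $L=1$, with data $\bx$, and let $v\in U_k\setminus A_k$. If the symbols sent so far determine $\bx^Tv$, then we may replace $A_k$ by $A_k+\langle v\rangle$. We call this \emph{delivering $v$ to User $k$}. What remains is an LCBC problem with the same spaces $U_1,U_2,U_3$, and any scheme for it completes a scheme for the original problem. A delivery raises $\dim A_k$ by $1$, so for every subspace $M$,
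\begin{align}
r_k(M)\ \text{ falls by $1$ if $v\in M+A_k$, and is unchanged otherwise.}\label{eq:update}
\end{align}
In particular, each delivery lowers $m$ by $1$. The next lemma supplies the vectors to be delivered.

\begin{lemma}\label{lem:avoid}
If $q\geq3$, a finite dimensional vector space $E$ over $\F_q$ is not a union of three or fewer proper subspaces.
\end{lemma}
\begin{proof}
Three proper subspaces all contain $0$, so together they have at most $3|E|/q-2<|E|$ elements.
\end{proof}

\section{Results}
\subsection{The Capacity in Closed Form}
Formula \eqref{eq:main} below is \cite[Theorem 1]{YaoJafar}. The statements on batch size are by-products of the new proof.

\begin{theorem}\label{thm:main}
For every $3$ user LCBC over every finite field $\F_q$,
\begin{align}
\Delta^*=1/C=\max\{\Delta_1,\Delta_2\},\label{eq:main}
\end{align}
where
\begin{align}
\Delta_1\triangleq m-\min_{(i,j,k)}\big(r_j(U_{ij})+b_k\big),\qquad
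\Delta_2\triangleq m-\frac12\min_{(i,j,k)}\big(t+c_i+b_j+b_k\big).
\end{align}
If $q\geq3$, the least length of a scheme with batch size $L$ is $\lceil L\Delta^*\rceil$, and a linear scheme attains it. The cost $\Delta^*$ is attained by a linear scheme with $L=2$ if $q\geq 3$, and with $L=4$ if $q=2$.
\end{theorem}

\begin{remark}
The construction in \cite{YaoJafar} uses an extension field of degree greater than $\log_q(3d)$, so its batch size grows with $d$. The formula $\lceil L\Delta^*\rceil$ can fail for $q=2$: in \cite[Example 4]{YaoJafar}, $\Delta^*=1$ but every scalar scheme needs $2$ bits.
\end{remark}

\subsection{The Capacity as a Linear Program}
The alternative form of the capacity in \cite[Theorem 2]{YaoJafar} is not needed to prove Theorem \ref{thm:main}, but it follows from the same construction.

\begin{theorem}\label{thm:LP}
Let $s\triangleq2\lambda_{123}+\lambda_{12}+\lambda_{13}+\lambda_{23}+\lambda$. Let $F^*$ be the minimum of $m-s$ over non-negative reals $\lambda_{123}$, $\lambda_{ij}=\lambda_{ji}$ and $\lambda$ such that, for all $(i,j,k)$,
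\begin{align}
\lambda_{123}&\leq r_i(U_{123}),\label{eq:lp1}\\
\lambda_{ij}+\lambda_{123}&\leq r_i(U_{ij}),\label{eq:lp2}\\
\lambda_{ij}+\lambda_{ik}+\lambda_{123}&\leq r_i(U_{ij}+U_{ik}),\label{eq:lp3}\\
\lambda+\lambda_{ij}+\lambda_{ik}+\lambda_{123}&\leq r_i(U_{i(j,k)}).\label{eq:lp4}
\end{align}
Then $\Delta^*=F^*$.
\end{theorem}

\subsection{Structure of Proofs}
Write $\Delta_0\triangleq\max\{\Delta_1,\Delta_2\}$. Section \ref{sec:converse} shows that every scheme has $N\geq L\Delta_0$, and Section \ref{sec:ach} constructs the matching schemes. Together they prove Theorem \ref{thm:main}. Section \ref{sec:LP} deduces Theorem \ref{thm:LP}. The examples in Section \ref{sec:examples} are only illustrations.

\section{Toy Examples}\label{sec:examples}
Let $g$ be the number of symbols that we still intend to save, relative to serving the users separately. The server follows a simple rule. If $t>0$, it sends one symbol that serves all three users. Otherwise, if some $b_k<g$, it sends one symbol that serves the two users other than $k$. Otherwise it sends two symbols that together serve all three users. In the examples a vector $v$ is written as the linear form $\bx^Tv$.

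\begin{example}[Which users to serve; {\cite[Example 5]{YaoJafar}}]
Over $\F_3$, User $1$ has $x_1$ and wants $(x_2+x_3,\,x_4)$, User $2$ has $x_2$ and wants $(x_1+x_3,\,x_5)$, and User $3$ has $(x_3,\,x_4+x_5)$ and wants $x_1+2x_2$.
\end{example}
Here $m=5$, $t=0$, $(b_1,b_2,b_3)=(2,2,1)$, and all $r_j(U_{ij})$ and $c_i$ equal $1$. Thus $\Delta_0=3$ and $g=2$. Since $b_3<g$, we serve Users $1$ and $2$ with $x_1+x_2+x_3$. Now $g=b_1=b_2=b_3=1$. The symbols $x_1+x_4$ and $2x_2+x_5$ serve Users $1$ and $2$, and their sum serves User $3$. The rule thus recovers the code given in \cite{YaoJafar}.

\begin{example}[Which symbol to send]
User $1$ has $x_1+x_3$ and wants $(x_1,x_2)$, User $2$ has $x_1+x_2$ and wants $x_1$, and User $3$ has nothing and wants $x_3$.
\end{example}
Here $m=4$, $t=0$, $g=2$ and $b_3=1$, so we again start with Users $1$ and $2$. Either $x_1$ or $x_2$ serves both. But $x_1\in U_{13}+A_1$, so sending it reveals $x_3$ to User $1$ and destroys the chance to serve Users $1$ and $3$ together. Sending $x_2$ and then $x_3$ is optimal. In general the server avoids $U_{13}+A_1$ and $U_{23}+A_2$ when it can. When it cannot, the bound $\Delta_2$ will show that the loss is harmless.

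\section{Proof of Converse: $\Delta^*\geq\max\{\Delta_1,\Delta_2\}$}\label{sec:converse}
Fix a scheme, let $\Delta=N/L$, and let $\bX$ be uniform. For a subspace $M$ define
\begin{align}
\phi(M)\triangleq I(\bS;\bX_M)/L=\dim M-H(\bX_M\mid\bS)/L.
\end{align}
The function $\phi$ is monotone, $\phi(\{0\})=0$, and $\phi\leq H(\bS)/L\leq\Delta$. Put $\Sigma\triangleq\phi(U_1)+\phi(U_2)+\phi(U_3)$.

\begin{lemma}
For all subspaces $M,M'$, and all subspaces $M_\ell\subseteq U_\ell$, $\ell\in\{1,2,3\}$,
\begin{align}
\phi(M+M')+\phi(M\cap M')&\geq\phi(M)+\phi(M'),\label{eq:super}\\
\Sigma-\sum_{\ell}\phi(M_\ell)&\geq m-\sum_{\ell}r_\ell(M_\ell).\label{eq:decode}
\end{align}
\end{lemma}
\begin{proof}
Conditioning reduces entropy, so $H(\bX_M\mid\bX_{M'},\bS)\leq H(\bX_M\mid\bX_{M\cap M'},\bS)$. By the chain rule this reads
\[
H(\bX_{M+M'}\mid\bS)-H(\bX_{M'}\mid\bS)\leq H(\bX_M\mid\bS)-H(\bX_{M\cap M'}\mid\bS).
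\]
Since $\dim(M+M')-\dim M'=\dim M-\dim(M\cap M')$, we obtain \eqref{eq:super}.

Next, $\bS$ and $\bX_{A_\ell}$ determine $\bX_{U_\ell}$. Therefore
\begin{align*}
\phi(U_\ell)-\phi(M_\ell)&\geq\phi(U_\ell)-\phi(M_\ell+A_\ell)=I(\bS;\bX_{U_\ell}\mid\bX_{M_\ell+A_\ell})/L\\
&=H(\bX_{U_\ell}\mid\bX_{M_\ell+A_\ell})/L=r_\ell(U_\ell)-r_\ell(M_\ell).
\end{align*}
Summing over $\ell$ gives \eqref{eq:decode}.
\end{proof}

\subsection{Proof of the bound: $\Delta^*\geq\Delta_1$}
Apply \eqref{eq:super} to the pair $(U_i+U_j,U_k)$ and then to $(U_i,U_j)$. This gives
\begin{align}
\Delta\geq\phi(U_1+U_2+U_3)\geq\Sigma-\phi(U_{ij})-\phi(U_{k(i,j)}).\label{eq:chain}
\end{align}
By \eqref{eq:decode} with $(M_i,M_j,M_k)=(\{0\},U_{ij},U_{k(i,j)})$, the right side is at least $m-r_j(U_{ij})-b_k$. \hfill$\square$

\subsection{Proof of the bound: $\Delta^*\geq\Delta_2$}
Add \eqref{eq:chain} to the same inequality with $j$ and $k$ exchanged, and apply \eqref{eq:super} to $(U_{ij},U_{ik})$. This gives
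\begin{align}
2\Delta&\geq\big[\Sigma-\phi(U_{123})\big]+\big[\Sigma-\phi(U_{ij}+U_{ik})-\phi(U_{j(i,k)})-\phi(U_{k(i,j)})\big]\notag\\
&\geq[m-t]+[m-c_i-b_j-b_k].
\end{align}
The last step applies \eqref{eq:decode} to each bracket. For the first bracket, take $M_\ell=U_{123}$ for one user with $r_\ell(U_{123})=t$, and $\{0\}$ for the other two. \hfill$\square$

\section{Proof of Achievability: $\Delta^*\leq\max\{\Delta_1,\Delta_2\}$}\label{sec:ach}
\subsection{Construction of the Broadcast Scheme}
\begin{lemma}\label{lem:main}
Let $q\geq3$, and let $g$ be an integer such that, for all $(i,j,k)$,
\begin{align}
g&\leq r_j(U_{ij})+b_k,\label{eq:C1}\\
2g&\leq t+c_i+b_j+b_k.\label{eq:C2}
\end{align}
Then there is a scalar linear scheme of length at most $m-g$.
\end{lemma}

\begin{proof}
We use induction on $g$, over all LCBC problems at once. If $g\leq0$, serve the users separately. Let $g\geq1$.

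\medskip\noindent\emph{Case 1: $t>0$ (one symbol for three users).}
No $A_\ell$ contains $U_{123}$, so Lemma \ref{lem:avoid} gives a vector $v\in U_{123}$ outside $A_1\cup A_2\cup A_3$. Send $\bx^Tv$ and deliver $v$ to all three users. By \eqref{eq:update}, every conditional rank, and hence also $t$, falls by at most $1$. So the remaining problem satisfies \eqref{eq:C1} and \eqref{eq:C2} with $g-2$ in place of $g$. By induction, the total length is at most $1+(m-3)-(g-2)=m-g$.

\medskip\noindent\emph{Case 2: $t=0$ and some $b_k<g$ (one symbol for two users).}
Relabel the users so that $b_3\leq g-1$. By \eqref{eq:C1}, both $r_1(U_{12})$ and $r_2(U_{12})$ are positive, so neither $A_1$ nor $A_2$ contains $U_{12}$. For $j\in\{1,2\}$ let
\[
E_j\triangleq\begin{cases}U_{j3}+A_j,&\text{if }U_{12}\not\subseteq U_{j3}+A_j,\\ A_j,&\text{otherwise.}\end{cases}
\]
Each $E_j$ contains $A_j$ and does not contain $U_{12}$. Lemma \ref{lem:avoid} gives a vector $v\in U_{12}$ outside $E_1\cup E_2$. Send $\bx^Tv$ and deliver $v$ to Users $1$ and $2$.

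We check that the remaining problem satisfies \eqref{eq:C1} and \eqref{eq:C2} with $g-1$ in place of $g$. The ranks of User $3$ do not change, those of Users $1$ and $2$ fall by at most $1$, and $t$ stays $0$. So the right side of \eqref{eq:C2} falls by at most $2$, and the right side of \eqref{eq:C1} falls by at most $1$ when $3\in\{j,k\}$. This leaves the sums $r_j(U_{j3})+b_k$ with $\{j,k\}=\{1,2\}$.
\begin{itemize}
\item If $U_{12}\not\subseteq U_{j3}+A_j$, then $v\notin U_{j3}+A_j$. By \eqref{eq:update}, $r_j(U_{j3})$ is unchanged, and the sum falls by at most $1$.
\item If $U_{12}\subseteq U_{j3}+A_j$, then $r_j(U_{j3})=r_j(U_{12}+U_{j3})=c_j$ before the delivery. At that point \eqref{eq:C2}, with $t=0$, gives
\[
r_j(U_{j3})+b_k=c_j+b_k\geq2g-b_3\geq g+1.
\]
The sum falls by at most $2$, so it remains at least $g-1$.
\end{itemize}
By induction, the total length is at most $1+(m-2)-(g-1)=m-g$.

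\medskip\noindent\emph{Case 3: $t=0$ and all $b_k\geq g$ (two symbols for three users).}
Consider the vector space
\[
R\triangleq\{(u_1,u_2,u_3)\in U_1\times U_2\times U_3:\ u_1+u_2+u_3=0\}.
\]
Its projection onto the $k$th coordinate is exactly $U_k\cap(U_i+U_j)=U_{k(i,j)}$. Since $b_k>0$, the triples with $u_k\in A_k$ form a proper subspace of $R$. Lemma \ref{lem:avoid} gives a triple in $R$ with $u_k\notin A_k$ for all $k$. Send $\bx^Tu_1$ and $\bx^Tu_2$, which also determine $\bx^Tu_3$, and deliver $u_k$ to User $k$ for each $k$. Each $b_k$ falls by $1$, so this step can be carried out $g$ times. Then serve the users separately. The total length is $2g+(m-3g)=m-g$.
\end{proof}

\subsection{Completing the Proof of Achievability}\label{sec:complete}
Let $q\geq3$. Conditions \eqref{eq:C1} and \eqref{eq:C2} together say that $g\leq m-\Delta_0$. Taking $g=m-\lceil\Delta_0\rceil$ gives a scalar linear scheme of length at most $\lceil\Delta_0\rceil$. A batch of $L$ computations is a single computation on $dL$ dimensional data, with the spaces $A_k^L\subseteq U_k^L\subseteq(\F_q^d)^L$. The map $M\mapsto M^L$ preserves sums and intersections and multiplies dimensions by $L$, so it multiplies $\Delta_0$ by $L$. Hence there is a linear scheme with batch size $L$ and length at most $\lceil L\Delta_0\rceil$. By Section \ref{sec:converse} no scheme is shorter. Since $2\Delta_0$ is an integer, $L=2$ attains the cost $\Delta_0$.

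Let $q=2$, and write $\F_4=\F_2\oplus\omega\F_2$. Identify two binary data vectors with $\bx(1)+\omega\bx(2)\in\F_4^d$. As the matrices $\bV_k',\bV_k$ are binary, two computations over $\F_2$ are the same as one computation over $\F_4$ with these matrices. The $\F_4$-span of a binary subspace $M$ is $M\oplus\omega M$. Taking this span preserves sums, intersections and dimensions (over the respective fields), so all conditional ranks are unchanged. By the previous paragraph, two computations over $\F_4$ take $2\Delta_0$ symbols of $\F_4$. This is a binary linear scheme with $L=4$ and $N=4\Delta_0$. The proof of Theorem \ref{thm:main} is complete. \hfill$\square$

\section{Matching the Linear Program with the Closed Form: $F^*=\max\{\Delta_1,\Delta_2\}$}\label{sec:LP}
Take any feasible point of the linear program. Adding \eqref{eq:lp2} for User $j$ and the space $U_{ij}$ to \eqref{eq:lp4} for User $k$ gives $s\leq r_j(U_{ij})+b_k$. Adding $\lambda_{123}\leq t$, \eqref{eq:lp3} for User $i$, and \eqref{eq:lp4} for Users $j$ and $k$ gives $2s\leq t+c_i+b_j+b_k$. Thus $F^*\geq\Delta_0$.

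For the reverse inequality we may assume $q\geq3$, since passing from $\F_2$ to $\F_4$ does not change the program. Run the construction of Section \ref{sec:ach} with $L=2$. Let $2\lambda_{123}$ be the number of steps from Case 1, let $2\lambda_{ij}$ be the number of steps from Case 2 that serve Users $i$ and $j$, and let $2\lambda$ be the number of triples used in Case 3. These steps save $2$, $1$ and $1$ symbols respectively, so the length is $2(m-s)$. Hence $m-s\leq\Delta_0$.

It remains to check feasibility. Each of \eqref{eq:lp1}--\eqref{eq:lp4} has a right side of the form $r_i(M)$, and every step counted on its left side delivers a vector of $M^2$ to User $i$. By \eqref{eq:update}, each such step lowers that user's conditional rank of $M^2$ by $1$. This rank starts at $2r_i(M)$, never rises, and is never negative. So all the constraints hold, and $F^*\leq\Delta_0$. Theorem \ref{thm:LP} follows. \hfill$\square$

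\section{Conclusion}
The capacity of the $3$ user LCBC follows from an induction in which the signal spaces stay fixed, the side-information grows, and the converse bounds are preserved at each step. The proof needs no subspace decomposition, random coding or waterfilling, and it determines the optimal length at every batch size when $q\geq3$. It does not determine the optimal length over $\F_2$ for every batch size that is not a multiple of $4$. The space of zero-sum tuples is defined for any number of users, so it is natural to ask whether some family of bounds for $4$ users supports a similar induction.

\end{document}
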